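\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{question}[theorem]{\sc Question}

\title[Finiteness of Anosov flows via Bennequin's Inequality]{Finiteness of Anosov flows on hyperbolic $3$-manifolds via Bennequin's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowden and Colin showed that an Anosov flow on a closed hyperbolic $3$-manifold is determined by the isotopy classes of its two contact structures, and deduced that there are finitely many such flows. We give a short proof. A free homotopy class contains a periodic orbit exactly when the core of the corresponding cyclic cover can be made Legendrian for each of the two structures with the same framing. This criterion follows from Bennequin's inequality for an explicit annulus and a parity argument. It replaces the analysis of convex tori and asymptotic slopes, and treats all flows at once.
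\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the following theorem, due to Bowden-Colin \cite{BC} and to Gabai-Li \cite{GL}.

\begin{theorem}[Finiteness: Hyperbolic Case]\label{thm: finiteness}
Let $M$ be a closed hyperbolic $3$-manifold. Then the Anosov flows on $M$ fall into finitely many isotopy orbit equivalence classes.
\end{theorem}

An {\it isotopy orbit equivalence} is a homeomorphism that is isotopic to the identity and sends orbits to orbits. Requiring it to preserve the direction of time at most doubles the number of classes. Neither $M$ nor the invariant bundles of the flows are assumed orientable. The number of classes is at most $N_+N_-$, where $N_\pm$ counts the isotopy classes of positive, resp.\ negative, universally tight contact structures on the mod $2$ homology cover of $M$.

Contact geometry enters the subject through the work of Mitsumatsu \cite{Mit} and Eliashberg-Thurston \cite{ETh}, who found a positive and a negative contact structure $\xi_\pm$ tangent to any Anosov flow. Barthelm\'e-Bowden-Mann \cite{BBM} proved finiteness for Reeb Anosov flows by combining two kinds of results: the finiteness of tight contact structures, due to Colin-Giroux-Honda \cite{CGH}, and the fact that a flow is determined by the free homotopy classes of its periodic orbits, later extended by Barthelm\'e-Frankel-Mann \cite{BFM}. Further cases were settled by Barthelm\'e-Tsang-Zung \cite{BTZ} and Barthelm\'e-Paulet \cite{BP}. Bowden and Colin then connected \cite{CGH} to \cite{BFM} for arbitrary Anosov flows, by proving that the isotopy classes of $\xi_+$ and $\xi_-$ determine which classes are periodic.

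This connecting step is the substance of their proof, and it is the one we replace. For $1\neq\gamma\in\pi_1(M)$, let $M^\gamma=\widetilde M/\langle\gamma\rangle$, an open solid torus.

\begin{theorem}\label{thm: criterion}
Let $X$ be an Anosov flow with orientable stable and unstable bundles on a closed oriented hyperbolic $3$-manifold $M$. For $1\neq\gamma\in\pi_1(M)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma$ or $\gamma^{-1}$ is represented by a (possibly multiple) periodic orbit;
\item[(b)] $M^\gamma$ has a $\xi_+$-Legendrian core and a $\xi_-$-Legendrian core which, equipped with their contact framings, are isotopic as framed knots.
\end{enumerate}
\end{theorem}

Condition (b) is unchanged when $\xi_+$ and $\xi_-$ are moved by independent isotopies, so Theorem \ref{thm: finiteness} follows quickly.

\subsection{Outline of Proof}
A periodic orbit is Legendrian for both structures, with the same framing, so (a) implies (b). If (a) fails, the space of orbits in $M^\gamma$ is an annulus. After passing to a finite cover, any given compact subannulus is crossed by a stable arc and an unstable arc that are disjoint. We choose coordinates making both arcs vertical, and record the planes $\xi_\pm$ by the angles $\theta_\pm$ of the lines to which they project. Over each arc, these angles avoid $\pi/2+\pi\Z$.

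Bennequin's inequality shows that the twisting of a Legendrian core is never positive, and that it is negative if the angle has to cross $\pi/2+\pi\Z$ on the way from one arc to the other (Lemma \ref{lem: gates}). Now $\theta_+$ and $\theta_-$ lie in the same component of $\R\setminus(\pi/2+\pi\Z)$ over the stable arc, and in different components over the unstable arc. So one of them has to cross, and the two twisting numbers have negative sum. Under (b) their sum would be zero.

\subsection*{Relation to other work}
The overall strategy is that of \cite{BC}, and we quote the same two theorems from \cite{CGH} and \cite{BFM}. We also take from \cite{BC} the use of the covers $M^\gamma$, the description of $\xi_\pm$ by tangent lines of the orbit space, and the use of an axis to find crossing leaves. Bowden and Colin define an asymptotic slope through exhaustions by convex tori. They study it separately for periodic classes, for skew flows, and for non-$\R$-covered flows with zero and with non-zero rotation number, in the last two cases by extending a bifoliated annulus to a model. These steps are not needed here, and convex surfaces do not appear outside the quoted theorem of \cite{CGH}.

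Lemma \ref{lem: gates} is a variant, for a particular open surface, of Giroux's semi-local Bennequin inequality \cite{Gi}; compare also Kanda's twisting bounds on the $3$-torus \cite{Ka}. We prove it directly, by the classical device of propagating a wave front. Periodic orbits were considered as Legendrian knots for both structures by Hozoori \cite{Ho}.

The proof of Gabai-Li \cite{GL} also ends with \cite{BFM}. It gets there by putting the stable and unstable laminations simultaneously in Kneser normal form and analysing the pairs of branched surfaces that carry them. It is more involved, but it covers pseudo-Anosov flows as well. We do not address those, nor the results of \cite{BC} on toroidal manifolds.

\section{Background from contact geometry}

A contact structure $\xi=\ker\alpha$ orients its $3$-manifold by $\alpha\wedge d\alpha$. A Legendrian knot $L$ has a {\it contact framing}, given by any vector field along $L$ transverse to $\xi$. If $f$ is another framing, the {\it twisting number} $\tw(L,f)\in\Z$ is the number of right-handed turns of the contact framing relative to $f$. Here handedness always refers to the orientation defined by $\xi$. If $L$ lies in a surface $B$, we write $\tw(L,B)$ when $f$ is the framing given by $B$. Knots are unoriented.

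We use the inequality $\mathrm{tb}(\partial B)\leq-\chi(B)$ of Bennequin and Eliashberg only for annuli.

\begin{theorem}[\cite{Be,El}]\label{thm: Bennequin}
If $B$ is an embedded compact annulus with Legendrian boundary $L\cup R$ in a tight contact $3$-manifold, then $\tw(L,B)+\tw(R,B)\leq0$.
\end{theorem}

It will be applied to quotients of the model
$$\zeta=\ker\alpha,\qquad \alpha=\cos\theta\,dy-\sin\theta\,dx\quad\text{on }\R^3_{(x,y,\theta)},$$
for which $\alpha\wedge d\alpha=-dx\wedge dy\wedge d\theta$. In the coordinates $z=y\cos\theta-x\sin\theta$ and $p=x\cos\theta+y\sin\theta$ we have $\alpha=dz+p\,d\theta$. Hence $\zeta$ is the standard structure, which is tight \cite{Be}, and every contact manifold covered by an open subset of $(\R^3,\zeta)$ is tight too.

\begin{theorem}[{\cite[Th\'eor\`eme 2]{CGH}}]\label{thm: CGH}
The tight contact structures on a closed atoroidal $3$-manifold form finitely many isotopy classes.
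\end{theorem}

\section{Anosov Flows and their contact structures}

Let $X$ be a smooth vector field generating an Anosov flow on a closed hyperbolic $3$-manifold $M$. Its weak stable and unstable plane fields are denoted by $E^{ws}$ and $E^{wu}$.

\subsection{The Orbit Space}
By Barbot \cite{Bar} and Fenley \cite{Fe1}, the space $\cP$ of orbits in $\widetilde M$ is a plane, and the projection $\pr\colon\widetilde M\to\cP$ is a smooth principal $\R$-bundle. The weak foliations project to transverse foliations $\cF^s,\cF^u$ of $\cP$ by smooth properly embedded lines, both invariant under $\pi_1(M)$. We call $\gamma\neq1$ {\it periodic} if it fixes a point of $\cP$. This is condition (a) of Theorem \ref{thm: criterion}.

Anosov flows on $M$ are transitive \cite{Br}, so the rigidity theorem of Barthelm\'e-Frankel-Mann takes the following form.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 1.2]{BFM}}]\label{thm: BFM}
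Two Anosov flows on a closed hyperbolic $3$-manifold that have the same periodic elements are isotopy orbit equivalent.
\end{theorem}

\subsection{Dynamics of a Single Element}
We recall four standard facts. The first three apply to either foliation.
\begin{enumerate}
\item[(F1)] A leaf preserved by $\gamma\neq1$ contains a fixed point of $\gamma$ \cite{Bar,Fe1}.
\item[(F2)] If $\gamma$ preserves no leaf, it has an axis: some leaf $\ell$ separates $\gamma^{-1}\ell$ from $\gamma\ell$ (\cite{Fe4}, see also \cite[Section 2]{BF}).
\item[(F3)] Since $M$ is hyperbolic, any family of leaves that are pairwise non-separated in the leaf space is finite \cite{Fe3}.
\item[(F4)] Let $h$ be periodic and preserve the orientations of $\cF^s$ and $\cF^u$. Join two fixed points of $h$ by an edge if they are the corners of a lozenge. The resulting graph is a tree, and at the two ends of an edge $h$ translates one orbit forwards and the other backwards (\cite{Fe2}, see also \cite[Section 2]{BF}).
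\end{enumerate}
All we need to know about lozenges is that $\pi_1(M)$ permutes them. The next two lemmas are well known, and we include their proofs for completeness.

\begin{lemma}\label{lem: roots}
Let $\gamma\neq1$ and $n\geq1$. Then $\gamma$ is periodic if and only if $\gamma^n$ is.
\end{lemma}

\begin{proof}
If $\gamma^n$ is periodic, then $\gamma$ acts with finite order on the tree of $h=\gamma^{2n}$. It cannot exchange the ends of an edge, because it commutes with $h$ and with the flow. So it fixes a vertex. The converse is clear.
\end{proof}

\begin{lemma}\label{lem: annulus}
Suppose that $\gamma\neq1$ is not periodic and preserves the orientation of $\cP$. Then $\langle\gamma\rangle$ acts freely and properly on $\cP$, and $A=\cP/\langle\gamma\rangle$ is an open annulus. Each of the two foliations has a properly embedded leaf in $A$ joining the two ends.
\end{lemma}

\begin{proof}
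Fix one of the foliations. By Lemma \ref{lem: roots} and (F1), no non-trivial power of $\gamma$ preserves a leaf. Take $\ell$ as in (F2) and let $H$ be the component of $\cP\setminus\ell$ containing $\gamma^{-1}\ell$, so that $\overline H\subset\gamma H$. The frontier of $\bigcup_j\gamma^jH$ is a $\gamma$-invariant union of leaves. Each of them is a limit of $\gamma^j\ell$ as $j\to+\infty$, so by (F3) there are finitely many. A power of $\gamma$ would preserve them all, so there are none, and $\bigcup_j\gamma^jH=\cP$.

The same holds for $\gamma^{-1}$ and the other side of $\ell$. Thus every compact set lies between $\gamma^{-j}\ell$ and $\gamma^j\ell$ for some $j$. The action is therefore free and proper, and $A$ is obtained from the strip between $\ell$ and $\gamma\ell$ by gluing its two sides. The image of $\ell$ is the required leaf.
\end{proof}

\subsection{Bi-contact Structures and Angles}\label{sec: angles}
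\textbf{Assumption:} From here until the end of Section \ref{sec: detecting}, $M$ is oriented and the stable and unstable bundles are orientable.

By \cite{Mit,ETh}, see also \cite{Ho}, there are smooth contact structures $\xi_+$ and $\xi_-$, respectively positive and negative, such that at every point
\begin{equation}\label{eq: order}
E^{ws},\ \xi_+,\ E^{wu},\ \xi_-\quad\text{are distinct planes containing $X$, in this cyclic order.}
\end{equation}
We use the same notation for their lifts to covers.

Let $U\subset\cP$ be open and let $(x,y)\colon U\to\R^2$ be a diffeomorphism. At each point of $\pr^{-1}(U)$ the plane $\xi_\pm$ projects to a line, spanned by $\cos\theta_\pm\,\partial_x+\sin\theta_\pm\,\partial_y$. As $\pr^{-1}(U)$ is simply connected, we can take $\theta_\pm$ to be a smooth real-valued function.

\begin{lemma}[cf.\ {\cite[Section 3]{BC}}]\label{lem: embedding}
The map $\Phi_\pm=(x,y,\theta_\pm)$ is a contact embedding of $(\pr^{-1}(U),\xi_\pm)$ into $(\R^3,\zeta)$. In particular $\xi_\pm$ is universally tight.
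\end{lemma}

\begin{proof}
By construction $\Phi_\pm^*\alpha$ is a non-vanishing form with kernel $\xi_\pm$. The contact condition then says that $\Phi_\pm$ is a local diffeomorphism. So $\theta_\pm$ is strictly monotone along orbits, and $\Phi_\pm$ is injective. For the last assertion take $U=\cP$.
\end{proof}

\section{Twisting numbers}

This section takes place entirely in the model. Fix an integer $k$ and integers $(n_i)_{i\in\Z}$ with $n_{i+2}=n_i+2k$. The translation $G(x,y,\theta)=(x+4,y,\theta+2\pi k)$ preserves $\alpha$, and $W=\R^3/\langle G\rangle$ is a tight contact manifold. Let $\Omega\subset W$ be the complement of the {\it walls}
$$\{x=2i,\ |\theta-n_i\pi|\geq\pi/2\},\qquad i\in\Z.$$
Thus $\Omega=F\times\R_y$, where $F=\Omega\cap\{y=0\}$ is an open annulus; see Figure \ref{fig: gates}. The essential simple closed curves in $F$, framed by $F$ or equivalently by $\partial_y$, are all isotopic as framed knots. We call them {\it standard}.

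\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1cm,y=1.1cm]
\foreach \t in {-0.5,0.5,1.5} \draw[dashed,gray] (-1,\t) -- (5,\t);
\foreach \s in {0,4} {
\draw[line width=1.6pt] (\s,0.5) -- (\s,2);
\draw[line width=1.6pt] (\s,-0.5) -- (\s,-1);}
\draw[line width=1.6pt] (2,1.5) -- (2,2);
\draw[line width=1.6pt] (2,0.5) -- (2,-1);
\draw[blue,thick,rounded corners=4pt] (-1,0) -- (1,0) -- (1,1) -- (3,1) -- (3,0) -- (5,0);
\node[below] at (0,-1) {$x=0$};
\node[below] at (2,-1) {$x=2$};
\node[below] at (4,-1) {$x=4$};
\node[right] at (5,-0.5) {$\theta=-\pi/2$};
\node[right] at (5,0.5) {$\theta=\pi/2$};
\node[right] at (5,1.5) {$\theta=3\pi/2$};
\end{tikzpicture}
\caption{The walls and the staircase for $(n_0,n_1,n_2)=(0,1,0)$.}
\label{fig: gates}
\end{figure}

\begin{lemma}\label{lem: gates}
Let $L\subset\Omega$ be a Legendrian knot with a framing $f$. If $(L,f)$ is isotopic in $\Omega$ to a standard framed knot, then
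$$\tw(L,f)\leq-\tfrac12\big(|n_1-n_0|+|n_2-n_1|\big).$$
\end{lemma}

\begin{proof}
We construct a Legendrian knot $C$ for which equality holds, and push a parallel copy of it out of any given compact subset of $\Omega$.

\smallskip
{\it Step 1: the staircase.} In the $(x,\theta)$-plane, join the steps $[2i-1,2i+1]\times\{n_i\pi\}$ by risers parallel to the $\theta$-axis. Round the corners and bend the steps slightly so that $\int\tan\theta\,dx$ vanishes on each step, its rounded ends included. We do this $G$-equivariantly, within $|\theta-n_i\pi|<\pi/4$, keeping $x$ monotone. Put $y=0$ where $x$ is an odd integer, and extend by $dy=\tan\theta\,dx$ along the steps. This gives a smooth $G$-invariant Legendrian line $\widetilde C\subset\R^3$ such that:
\begin{enumerate}
\item[(i)] at points of $\widetilde C$ with $|\sin\theta|\geq|\cos\theta|$, the coordinate $x$ is an odd integer;
\item[(ii)] any two points of $\widetilde C$ satisfy $|y-y'|\leq|x-x'|$.
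\end{enumerate}
Its image $C$ lies in $\Omega$, and scaling $y$ to zero is an isotopy from $(C,\partial_y)$ to a standard framed knot. The vector $\partial_y$ lies in $\zeta$ only where $\cos\theta=0$. This happens at $|n_1-n_0|+|n_2-n_1|$ points of $C$, all on risers. Along a riser $\zeta$ turns right-handedly for $dx\wedge dy\wedge d\theta$, hence left-handedly for the contact orientation. So each of these points contributes $-\frac12$, and
\begin{equation}\label{eq: staircase}
\tw(C,\partial_y)=-\tfrac12\big(|n_1-n_0|+|n_2-n_1|\big).
\end{equation}
By isotopy extension there is a diffeomorphism $\phi$ of $W$, isotopic to the identity and supported in a compact set $K\subset\Omega$, that takes $(C,\partial_y)$ to $(L,f)$.

\smallskip
{\it Step 2: the annulus.} For $b\geq1$ set
$$(u,v)(\theta)=\frac{(\sin\theta,\,-b^2\cos\theta)}{\sqrt{\sin^2\theta+b^2\cos^2\theta}},\qquad \psi_r(x,y,\theta)=(x+ru,\ y+rv,\ \theta).$$
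The point $(u,v)$ runs over the ellipse $u^2+v^2/b^2=1$. Differentiating this equation gives $u'\sin\theta=v'\cos\theta$, so the flow $\psi_r$ preserves $\alpha$. It commutes with $G$, and it is transverse to $\zeta$ because $v\cos\theta-u\sin\theta<0$.

For $0<r\leq1$, the points $q$ and $\psi_r(q)$ cannot both lie on $\widetilde C$. Indeed, if $|\sin\theta|\geq|\cos\theta|$ at $q$, then $0<|ru|\leq1$, which contradicts (i). Otherwise $|v|>|u|$, which contradicts (ii). Therefore
$$B=\bigcup_{0\leq r\leq1}\psi_r(C)$$
is an embedded annulus in $W$, with Legendrian boundary components $C$ and $R=\psi_1(C)$. It is transverse to $\zeta$, so $\tw(C,B)=\tw(R,B)=0$.

\smallskip
{\it Step 3: $R$ misses $K$ for large $b$.} Otherwise, along a sequence $b\to\infty$, there are points $q_b\in C$ such that $\psi_1(q_b)$ converges to a point of $K$. Since $y$ is bounded on $C$, the value of $v$ at $q_b$ stays bounded. From $|v|\geq b|\cos\theta|$ and $u^2=1-v^2/b^2$ we get $\cos\theta\to0$ and $|u|\to1$. By (i), the $x$-coordinate of $q_b$ is eventually an odd integer. At the limit point, $x$ is thus an even integer and $\cos\theta=0$. Such a point lies on a wall, contradicting $K\subset\Omega$.

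\smallskip
{\it Step 4: Bennequin's inequality.} For large $b$, the annulus $\phi(B)$ has boundary $L\cup R$ and coincides with $B$ near $R$. Theorem \ref{thm: Bennequin} gives $\tw(L,\phi(B))\leq0$. As $\phi$ preserves the difference between two framings,
$$\tw(L,f)-\tw(L,\phi(B))=\tw(C,\partial_y)-\tw(C,B)=\tw(C,\partial_y).$$
The lemma now follows from \eqref{eq: staircase}.
\end{proof}

\section{Detecting Periodic Orbits via Legendrian Cores}\label{sec: detecting}

We now prove Theorem \ref{thm: criterion}. It is convenient to define cores without reference to a product structure.

\begin{definition}
A {\it core} of $M^\gamma$ is a knot that generates $\pi_1(M^\gamma)$ and whose complement has fundamental group $\Z^2$.
\end{definition}

Under any diffeomorphism $M^\gamma\cong S^1\times\R^2$, a core $L$ is isotopic to $S^1\times\{0\}$. To see this, view $S^1\times\R^2$ as the complement of an unknot $O\subset S^3$. The link $L\cup O$ has group $\Z^2$, so it is the Hopf link \cite{Ne}. Hence $L$, like $S^1\times\{0\}$, is a meridian of $O$.

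\subsection{Periodic Case}

\begin{proof}[Proof of {\rm (a)} $\Rightarrow$ {\rm (b)}]
If $\gamma$ fixes $p\in\cP$, the orbit $\pr^{-1}(p)$ projects to a closed orbit $L\subset M^\gamma$ generating $\pi_1(M^\gamma)$. The group $\pi_1(M^\gamma\setminus L)$ is an extension of $\langle\gamma\rangle$ by $\pi_1(\cP\setminus\{p\})=\Z$. It is $\Z^2$ because $\gamma$ preserves the orientation of $\cP$. So $L$ is a core. It is Legendrian for both $\xi_+$ and $\xi_-$, and by \eqref{eq: order} the stable direction defines both contact framings.
\end{proof}

\subsection{Non-periodic Case}

\begin{proof}[Proof of {\rm (b)} $\Rightarrow$ {\rm (a)}]
Let $L_+$ and $L_-$ be cores as in (b), and suppose that $\gamma$ is not periodic.

\smallskip
{\it Step 1: coordinates.} By Lemma \ref{lem: annulus}, $M^\gamma$ is a principal $\R$-bundle over the open annulus $A$, so $M^\gamma\cong A\times\R$. Let $c$ be a section over an essential simple closed curve of $A$. By (b), there are isotopies from $L_+$ and $L_-$ to $c$ that carry the two contact framings to the same framing of $c$.

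Choose a compact essential annulus $A_0\subset A$ whose interior contains the projections of both isotopies, and whose boundary is transverse to the two leaves given by Lemma \ref{lem: annulus}. Each of these leaves contains an arc crossing $A_0$. Lift the arcs to arcs $\sigma^s,\sigma^u$ in the preimage $\widetilde A_0\subset\cP$. By properness there is $m\geq1$ with $\sigma^s\cap\gamma^j\sigma^u=\emptyset$ for $|j|\geq m$. Put $h=\gamma^{2m}$. Then $\sigma^s$ and $\gamma^m\sigma^u$ project to disjoint arcs crossing the annulus $\widetilde A_0/\langle h\rangle$. Hence the interior $U$ of $\widetilde A_0$ has coordinates $(x,y)\colon U\to\R^2$ in which
\begin{itemize}
\item $h(x,y)=(x+4,y)$;
\item the line $\{x=2i\}$ lies in a stable leaf for even $i$, and in an unstable leaf for odd $i$.
\end{itemize}

Replace $L_\pm$, $c$ and the isotopies by their preimages in the finite cover $M^h$. These lie in $V=\pr^{-1}(U)/\langle h\rangle$. After a further isotopy in $V$, we may assume that $c$ is a section over the circle $\{y=0\}$. Frame $c$ by the surface $\{y=0\}\subset V$, and carry this framing back along the isotopies to framings $f_\pm$ of $L_\pm$. The two contact framings correspond to the same framing of $c$, while $\xi_+$ and $\xi_-$ define opposite orientations. Therefore
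\begin{equation}\label{eq: sum}
\tw(L_+,f_+)+\tw(L_-,f_-)=0.
\end{equation}

\smallskip
{\it Step 2: parity.} Let $\theta_s\colon\pr^{-1}(U)\to\R$ be a continuous angle function for $\cF^s$ in these coordinates. Choose the angle functions $\theta_u$ of $\cF^u$ and $\theta_\pm$ of $\xi_\pm$ with values in $(\theta_s,\theta_s+\pi)$. By \eqref{eq: order}, $\theta_u$ lies strictly between $\theta_+$ and $\theta_-$. Since $h$ acts by a translation and preserves the orientation of $\cF^s$, we have $\theta_s\circ h=\theta_s+2\pi k$ for some $k\in\Z$, and hence $\theta_\pm\circ h=\theta_\pm+2\pi k$.

On the connected set $\{x=2i\}$, one of $\theta_s,\theta_u$ belongs to $\pi/2+\pi\Z$, so $\theta_\pm$ never does. Thus there are integers $n_i^\pm$, satisfying $n^\pm_{i+2}=n_i^\pm+2k$, such that
$$|\theta_\pm-n_i^\pm\pi|<\pi/2\quad\text{on }\{x=2i\}.$$
On $\{x=0\}$ the interval $(\theta_s,\theta_s+\pi)$ misses $\pi/2+\pi\Z$. On $\{x=2\}$ the value $\theta_u\in\pi/2+\pi\Z$ separates $\theta_+$ from $\theta_-$. Hence
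\begin{equation}\label{eq: parity}
n_0^+=n_0^-\qquad\text{and}\qquad n_1^+\neq n_1^-.
\end{equation}

Let $\Omega_\pm$ be the domain associated with the sequence $(n_i^\pm)$. The map $\Phi_\pm$ of Lemma \ref{lem: embedding} satisfies $\Phi_\pm\circ h=G\circ\Phi_\pm$ and avoids the walls, so it descends to a contact embedding $(V,\xi_\pm)\to\Omega_\pm$. It sends $c$, framed by $\{y=0\}$, to a standard framed knot. Lemma \ref{lem: gates} and \eqref{eq: parity} give
$$\tw(L_+,f_+)+\tw(L_-,f_-)\leq-\tfrac12|n_1^+-n_0^+|-\tfrac12|n_1^--n_0^-|<0,$$
which contradicts \eqref{eq: sum}.
\end{proof}

We recover the hyperbolic case of \cite[Theorem 5.1]{BC}.

\begin{corollary}\label{cor: homotopy}
Let $X$ and $X'$ be Anosov flows on $M$ with orientable bundles. If $\xi_+$ is isotopic to $\xi'_+$ and $\xi_-$ is isotopic to $\xi'_-$, then $X$ and $X'$ have the same periodic elements.
\end{corollary}

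\begin{proof}
An isotopy of $M$ taking $\xi_\pm$ to $\xi'_\pm$ lifts to $M^\gamma$. It moves any $\xi_\pm$-Legendrian core, with its contact framing, to a $\xi'_\pm$-Legendrian core with its contact framing. So condition (b) holds for $X$ if and only if it holds for $X'$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm: finiteness}]
Let $\widehat M\to M$ be the finite cover given by the kernel of $\pi_1(M)\to H_1(M;\Z/2)$. Every real line bundle on $M$ becomes trivial on $\widehat M$. So we may fix an orientation of $\widehat M$, and every Anosov flow $X$ on $M$ lifts to a flow with orientable bundles and the same orbit space. Choose contact structures $\xi_\pm(X)$ on $\widehat M$ for the lift, as in Section \ref{sec: angles}. They are universally tight by Lemma \ref{lem: embedding}. By Theorem \ref{thm: CGH}, applied to both orientations of the hyperbolic manifold $\widehat M$, the pair of their isotopy classes takes at most $N_+N_-<\infty$ values.

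Suppose that $X$ and $X'$ give the same pair, and let $1\neq\gamma\in\pi_1(M)$. Since $\gamma^2\in\pi_1(\widehat M)$, Corollary \ref{cor: homotopy} shows that $\gamma^2$ is periodic for $X$ if and only if it is periodic for $X'$. By Lemma \ref{lem: roots} the same is true of $\gamma$. By Theorem \ref{thm: BFM}, $X$ and $X'$ are isotopy orbit equivalent.
\end{proof}

\section{Outlook: A Further Question}

The proof of Theorem \ref{thm: criterion} uses hyperbolicity only through (F3). The criterion therefore holds on any closed oriented $3$-manifold, for flows with orientable bundles and no infinite family of pairwise non-separated leaves. When such a family exists, $\cP/\langle\gamma\rangle$ need not be Hausdorff, and our choice of coordinates is not available.

\begin{question}
Does Theorem \ref{thm: criterion} hold for every Anosov flow with orientable bundles on a closed oriented $3$-manifold?
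\end{question}

\end{document}
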